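\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\OS}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathbf p}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\End}{\operatorname{End}}

\title[Geometric Hamiltonians and the Bethe algebra]{Geometric Hamiltonians of a weighted arrangement\\ and the Bethe algebra of the Gaudin model}
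\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We assign a commutative algebra of Hamiltonians to an arrangement of affine hyperplanes with arbitrary complex weights. For a discriminantal arrangement we show that its symmetric part is the Feigin--Frenkel--Reshetikhin Bethe algebra. This holds for every simple Lie algebra, all finite-dimensional irreducible modules and all distinct marked points, and confirms an expectation of Varchenko. We also prove Varchenko's conjecture on the Hamiltonians of bad fibers. As a byproduct we obtain Baxter $Q$-operators that generate the Bethe algebra in every type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaudin model}
Fix a simple Lie algebra $\g$ of rank $r$, dominant integral weights $\La_1,\dots,\La_N,\La_\infty$ and distinct numbers $x_1,\dots,x_N$. The space of states of the Gaudin model is the space $\Sing V_\La[\La_\infty]$ of singular vectors of weight $\La_\infty$ in $V_\La=\otimes_b V_{\La_b}$. The commutative subalgebra of $U(\g)^{\otimes N}$ constructed in \cite{FFR} acts on this space. Its image $\BB$ is the Bethe algebra.

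The same data define a weighted arrangement, called discriminantal, in a space with coordinates $t_l$ colored by simple roots. The critical points of its master function give eigenvectors of $\BB$.

\subsection{Geometric Hamiltonians}
Varchenko \cite{V} proposed to construct $\BB$ from the arrangement alone. He defined an algebra of geometric Hamiltonians on the subspace produced by the isolated critical points, and identified it with the algebra of functions on those points. That subspace is the whole space of states if the weights are unbalanced. For $\mathfrak{gl}_{r+1}$ he identified his algebra with the Bethe algebra of that subspace. Two problems were left open.
\begin{enumerate}
\item Prove that the regularized Hamiltonians of a bad fiber commute whenever the contravariant form is nondegenerate on singular vectors \cite[Conjecture 7.3]{V}.
\item Define the algebra without assumptions on the weights, and identify it with $\BB$ for every simple Lie algebra \cite[Sections 1.7 and 11.7]{V}.
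\end{enumerate}
The critical set of a single master function is too small for the second problem. Indeed, there are Gaudin models in which the Bethe vectors do not span the space of states for any $x$, see \cite{MV}.

\subsection{Main results}
We let the weights $a$ vary and consider the union of all critical sets. We show that a function $b$ on this union defines a symmetric operator $\hat b$ at a given weight as soon as $b$ is integral over the local ring of that weight (Theorem \ref{sym}). These operators form our algebra of geometric Hamiltonians. In the Gaudin case the functions $1/f_j$ used in \cite{V} need not be integral, but the coordinates $t_l$ always are.

\begin{thm}\label{intro}
For all $\g$, $\La_1,\dots,\La_N,\La_\infty$ and $x$ as above, the following subalgebras of $\End(\Sing V_\La[\La_\infty])$ coincide:
\begin{enumerate}
\item[(i)] the Bethe algebra;
\item[(ii)] the symmetric part of the algebra of geometric Hamiltonians of the discriminantal arrangement;
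\item[(iii)] the algebra generated by the coefficients of the polynomials $Q_i(u)=\prod_l(u-\hat t_l)$, $i=1,\dots,r$, where $l$ runs over the coordinates of color $i$.
\end{enumerate}
\end{thm}

Theorem \ref{main} also expresses the generators of $\BB$ explicitly through the $Q_i$. It extends the equality of (i) and (iii) to arbitrary highest weights, under a condition on $\La_\infty$. Theorem \ref{conj} proves the conjecture in (1), and shows that under its hypothesis the algebra of Hamiltonians is the algebra of functions on the critical set.

In both cases the algebra is maximal commutative. Section \ref{example} shows that it is not so for a general weighted arrangement.

\subsection{Earlier work}
The unbalanced case is developed further in \cite{V3}. For $\mathfrak{gl}_{r+1}$, Mukhin, Tarasov and Varchenko described $\BB$ by spaces of polynomials \cite{MTV1} and related it to the local algebras of critical points \cite{MTV2}. For any $\g$, Frenkel \cite{F1,F2} and Rybnikov \cite{R} described $\BB$ by opers, and Lu \cite{L} showed that it is a Frobenius algebra. These results are inputs to our proof.

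The union of the critical sets and its closures are studied in \cite{CDFV,H}, and the Aomoto complex over the ring of weights in \cite{EPY}. The quotient of the singular vectors by the radical of the contravariant form is interpreted topologically in \cite{BBM}, following Looijenga. An analog of our identity \eqref{key} is used there.

\subsection{Exposition of the material}
Section 2 contains preliminaries. The Hamiltonians are constructed in Section 3 and compared with those of \cite{V} in Section 4. In Section 5 we prove completeness of the Bethe ansatz for a Zariski dense set of highest weights, when $N$ is large. Theorem \ref{intro} is deduced in Section 6.

\section{Arrangements}

\subsection{Contravariant form}
Let $f_j=z_j+\sum_{i=1}^k b_j^it_i$, $j\in J$, $|J|=n$, be polynomials of degree one on $\C^k$. We assume that the arrangement $\CC$ of hyperplanes $H_j=\{f_j=0\}$ is essential. Hyperplanes may repeat. Denote by $U$ the complement, and put $\chi=|\chi(U)|$.

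Let $\omega_j=df_j/f_j$, and let $\OS^i$ be the span of the $i$-fold products of these forms. The flag space is $F=(\OS^k)^*$. Put $dt=dt_1\wedge\dots\wedge dt_k$. For $p\in U$, the special vector $v(p)\in F$ is the functional $\eta\mapsto(\eta/dt)(p)$.

A weight is any vector $a\in\C^J$. The master function is $\Phi_a=\sum_j a_j\log f_j$, and $\nu=d\Phi_a$. Let $\Sing_a\subset F$ be the annihilator of $\nu\wedge\OS^{k-1}$. The contravariant form $S_a$ on $F$ is given by the tensor
\[
\sigma=\sum_{I\subset J,\ |I|=k}a_I\,\omega_I\otimes\omega_I,\qquad a_I=\prod_{j\in I}a_j,\quad \omega_I=\bigwedge_{j\in I}\omega_j .
\]
The \emph{space of states} $W_a$ is the quotient of $\Sing_a$ by the radical of $S_a|_{\Sing_a}$.

For an isolated critical point $p\in U$, let $A_p$ be its local algebra and $(\,,\,)_p$ the residue form. Define $\al_p:A_p\to F$ by $\langle\al_p(g),\eta\rangle=(g,\eta/dt)_p$.

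\begin{thm}[{\cite[Sections 8.4 and 9.2]{V}}]\label{loc}
Let all $a_j$ be nonzero. Then $\al_p$ embeds $A_p$ into $\Sing_a$, and $S_a(\al_pf,\al_pg)=(-1)^k(f,g)_p$. The images for distinct points are orthogonal.
\end{thm}

\subsection{Compactification}
Add the hyperplane $H_\infty\subset\PP^k$ with weight $-\sum_j a_j$. The weight $a_Y$ of an edge $Y$ is the total weight of the hyperplanes containing it. An edge is dense if these hyperplanes form an irreducible arrangement.

Let $\pi:X\to\PP^k$ be the successive blow-up of the dense edges \cite{DP,STV}. The divisor $D=X-U$ has simple normal crossings. Its components $D_Y$ are labeled by the dense edges, and $\nu$ has residue $a_Y$ along $D_Y$. The divisor $D_\infty=\pi^*H_\infty$ is reduced. Write $D=D_0+D_\infty$ and $\Omega^i=\Omega^i_X(\log D)$. We use two known facts.
\begin{enumerate}
\item[(X1)] The forms $\omega_j$ generate $\Omega^1$. (The coordinates in the charts of \cite{DP} are ratios of equations of the hyperplanes.)
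\item[(X2)] $H^0(X,\Omega^i)=\OS^i$ and $H^q(X,\Omega^i)=0$ for $q>0$, see \cite{ESV}.
\end{enumerate}
Put $\OS_0=\{\eta\in\OS^k\mid t_i\eta\in\OS^k\text{ for all }i\}$.

\begin{lem}\label{van}
We have $H^0(X,\Omega^k(-D_\infty))=\OS_0$ and $\dim\OS_0=\chi$. All other spaces $H^q(X,\Omega^i(-D_\infty))$ vanish.
\end{lem}

\begin{proof}
Each $t_i$ has at most simple poles along $D_\infty$, and along each component some $t_i$ has a pole. This gives the first equality.

By Serre duality, $H^q(\Omega^i(-D_\infty))$ is dual to $H^{k-q}(\Omega^{k-i}(-D_0))$. By \cite{De}, the latter is the $(k-i)$-th graded piece of the Hodge filtration on
\[
H^{2k-i-q}(X-D_\infty,\,D_0-D_\infty)=H^{2k-i-q}(\C^k,\cup_jH_j).
\]
All nonempty intersections of the $H_j$ are affine spaces. By Mayer--Vietoris, this cohomology has Hodge type $(0,0)$. The union $\cup_j H_j$ is homotopy equivalent to a wedge of $(k-1)$-spheres \cite{WW}. Hence the cohomology lies in degree $k$ and has dimension $\chi$. Only $(i,q)=(k,0)$ remains.
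\end{proof}

\section{Hamiltonians for arbitrary weights}

\subsection{Universal critical set}
Let $R=\C[a_j,\ j\in J]$. For a weight $a$, denote by $\m_a\subset R$ its ideal and by a subscript $(a)$ the localization at $\m_a$. Let $Z\subset X\times\C^J$ be the zero scheme of the section $\nu$ of $\Omega^1$. Let $Z_a\subset X$ be its fiber over $a$. The universal critical set is $Z^\circ=Z\cap(U\times\C^J)$. Put
\[
\HH=(\OS^k\otimes R)/\nu\wedge(\OS^{k-1}\otimes R),\qquad \HH_0=\OS_0\otimes R .
\]
Thus $\Sing_a=\operatorname{Hom}_R(\HH,R/\m_a)$.

\begin{lem}\label{kos}
The scheme $Z$ is smooth and irreducible of dimension $n$. We have
\[
H^0(Z,\Omega^k)=\HH,\qquad H^0(Z,\Omega^k(-D_\infty))=\HH_0,\qquad H^{q}(Z,\Omega^k)=0\ \text{ for }q>0 .
\]
\end{lem}

\begin{proof}
By (X1), $Z$ is a vector bundle of rank $n-k$ over $X$. Hence the Koszul complex $(\Omega^\bullet,\nu\wedge)$ on $X\times\C^J$ resolves $\Omega^k|_Z$. Its terms have no higher cohomology by (X2), so the complex of global sections computes $H^*(Z,\Omega^k)$. For the second formula, twist by $-D_\infty$ and use Lemma \ref{van}.
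\end{proof}

In particular, $\HH_0\subset\HH\subset\OO(Z^\circ)\,dt$. The map $Z\to\C^J$ is proper, and $\Omega^k$ is globally generated. Therefore
\begin{equation}\label{inf}
\HH_{0,(a)}=\HH_{(a)}\quad\Longleftrightarrow\quad Z_a\cap D_\infty=\varnothing .
\end{equation}

Call $a$ \emph{generic} if all $a_j\ne0$, $Z_a\subset U$, and $Z\to\C^J$ is \'etale along $Z_a$. Since $\dim(Z-Z^\circ)<n$, generic weights form a dense Zariski open set. For such $a$, the space $\HH/\m_a\HH$ is the space of functions on the critical set. By \eqref{inf} there are $\chi$ critical points $p$. The vectors $v(p)$ form a basis of $\Sing_a$, on which $S_a$ is nondegenerate by Theorem \ref{loc}. If $\chi\neq0$, the points lying over generic weights are dense in $Z$.

\subsection{Construction}
Let $\II_a\subset\OO(Z^\circ)_{(a)}$ be the subalgebra of elements integral over $R_{(a)}$.

\begin{lem}\label{int}
For $b\in\OO(Z^\circ)_{(a)}$ the following are equivalent:
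\begin{enumerate}
\item[(i)] $b\in\II_a$;
\item[(ii)] $b$ is regular on $Z$ over a neighborhood of $a$;
\item[(iii)] $b\HH_{(a)}\subset\HH_{(a)}$.
\end{enumerate}
Such a function also preserves $\HH_{0,(a)}$.
\end{lem}

\begin{proof}
If $Z_a$ is empty, all these localizations are zero. Otherwise (i) implies (ii) because $Z$ is normal. By Lemma \ref{kos}, (ii) implies (iii) and the last claim. Finally, $\HH_{(a)}$ is a nonzero finitely generated $R_{(a)}$-submodule of a domain, so (iii) implies (i).
\end{proof}

For $b\in\II_a$ define $\hat b\in\End(\Sing_a)$ by $\langle\hat b\varphi,\eta\rangle=\langle\varphi,b\eta\rangle$. The map $b\mapsto\hat b$ is an algebra homomorphism. For any critical point $p\in U$ of $\Phi_a$, the definition gives
\begin{equation}\label{eig}
\hat b\,v(p)=b(p,a)\,v(p),\qquad\text{and}\qquad \hat b\,\al_p(g)=\al_p(b(\cdot,a)g)\ \text{ if $p$ is isolated}.
\end{equation}

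\begin{thm}\label{sym}
Let $a$ be an arbitrary weight.
\begin{enumerate}
\item[(i)] The annihilator $\OS_0^\perp\subset F$ is $S_a$-orthogonal to $\Sing_a$. Moreover, $\dim W_a\le\chi\le\dim\Sing_a$.
\item[(ii)] The operators $\hat b$, $b\in\II_a$, are symmetric with respect to $S_a$. In particular, they act on $W_a$.
\end{enumerate}
\end{thm}

The image of $\II_a$ in $\End(W_a)$ is called the \emph{algebra of geometric Hamiltonians} and is denoted by $A(\CC,a)$.

\begin{proof}
Let $(p,a)$ be any point of $Z^\circ$. Put $\theta_i=\sum_ja_jb^i_j\,\omega_j/f_j(p)$. By the Cauchy--Binet formula, the contraction of $\sigma$ with $v(p)$ is $\sigma_p=\theta_1\wedge\dots\wedge\theta_k$. Since $p$ is critical,
\[
\sum_i(t_i-p_i)\theta_i=\sum_ja_j\frac{f_j-f_j(p)}{f_j(p)}\,\frac{df_j}{f_j}=\sum_j\frac{a_j\,df_j}{f_j(p)}-\nu=-\nu .
\]
Multiplying by all the $\theta_l$ except one, we get
\begin{equation}\label{key}
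(t_i-p_i)\,\sigma_p=\pm\,\nu\wedge\bigwedge_{l\ne i}\theta_l,\qquad i=1,\dots,k .
\end{equation}
Hence $\sigma_p\in\OS_0$, and $\sigma_p$ vanishes at every other critical point of $\Phi_a$.

Since $\HH\subset\OO(Z^\circ)dt$, the image of $\sigma$ in $\OS^k\otimes\HH$ lies in $\OS_0\otimes\HH=\HH_0\otimes_R\HH$. This proves the orthogonality in (i) and the bound $\dim W_a\le\chi$. The other bound holds because $\HH$ has rank $\chi$.

In (ii) we may assume $\chi\ne0$. By Lemma \ref{int}, the element $\tau=(b\otimes1-1\otimes b)\sigma$ is defined in
\[
(\HH_0\otimes_R\HH)_{(a)}\subset\OS_0\otimes\OO(Z^\circ)_{(a)}dt .
\]
At a generic weight it is the function $(b(q)-b(p))\sigma_p(q)$ of two critical points $q,p$. That function is zero by \eqref{key}, so $\tau=0$ by density. Pairing $\tau$ with $\varphi\otimes\varphi'$, where $\varphi,\varphi'\in\Sing_a$, gives $S_a(\hat b\varphi,\varphi')=S_a(\varphi,\hat b\varphi')$.
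\end{proof}

\subsection{Weights unbalanced at infinity}
Call $a$ \emph{unbalanced at infinity} if $a_Y\ne0$ for all dense edges $Y\subset H_\infty$. Nothing is required of the other edges.

\begin{thm}\label{poly}
Let $a$ be unbalanced at infinity.
\begin{enumerate}
\item[(i)] All critical points are isolated, and $\C[t_1,\dots,t_k]\subset\II_a$.
\item[(ii)] Restriction gives an isomorphism $\Sing_a\to\OS_0^*$. Under it, the operators $\hat t_i$ are regular functions on the set of weights unbalanced at infinity.
\item[(iii)] If a joint eigenvalue of $\hat t_1,\dots,\hat t_k$ lies in $U$, it is a critical point.
\end{enumerate}
\end{thm}

\begin{proof}
The residues of $\nu$ along $D_\infty$ are nonzero, so $Z_a\cap D_\infty=\varnothing$. Thus $\pi(Z_a)$ is a complete subvariety of $\C^k$, hence finite. The functions $t_i$ are regular off $D_\infty$. Now (i) and (ii) follow from Lemma \ref{int} and \eqref{inf}. By (ii) and \eqref{eig}, a joint eigenvalue is a limit of critical points of generic weights tending to $a$. This gives (iii).
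\end{proof}

\begin{lem}\label{zero}
Let $\CC'$ be obtained from $\CC$ by adding hyperplanes of weight zero. Assume that $a'=(a,0)$ is unbalanced at infinity. Then so is $a$. The restriction $F'\to F$ induces an isometry $W_{a'}\cong W_a$ commuting with all $\hat t_i$.
\end{lem}

\begin{proof}
A dense edge of $\CC$ is a dense edge of $\CC'$ of the same weight. This proves the first claim. The form $S_{a'}$ is the pullback of $S_a$. The map $\Sing_{a'}\to\Sing_a$ is dual to the inclusion $\OS_0\subset\OS'_0$, so it is onto. Hence $W_{a'}\cong W_a$.

By Theorem \ref{poly}(ii), it suffices to check that $\Sing_{a'}\to\Sing_a$ commutes with $\hat t_i$ for a Zariski dense set of $a$. Take $a$ generic, with no critical points on the new hyperplanes. Then the kernel of this map is the radical of $\Sing_{a'}$, which is $\hat t_i$-stable by Theorem \ref{sym}. The special vectors span a complement to the kernel, and on them the claim follows from \eqref{eig}.
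\end{proof}

\subsection{An algebra that is not maximal}\label{example}
Consider in $\C^2$ the lines $t_1=\zeta$ and $t_2=\zeta$ with weight $1$, and the lines $t_1=\zeta t_2$ with weight $-2$, where $\zeta^4=1$. We show that $A(\CC,a)$ is not a maximal commutative subalgebra of $\End(W_a)$.

The function $y=(t_1^4-1)/(t_2^4-1)$ is a morphism $X\to\PP^1$, and $\nu=-\frac{y+1}{y(y-1)}\,dy$. The residues of $\nu$ along the fibers over $0,1,\infty$ are nonzero. All other fibers are smooth and transversal to $D$. So $Z_a$ is the reduced connected curve $y=-1$, and every $b\in\II_a$ is constant on it.

By Lemma \ref{kos} and base change, $\HH/\m_a\HH$ has an $\II_a$-stable filtration whose factors are subquotients of
\[
H^q\big(Z_a,\operatorname{Tor}_q^R(\Omega^k|_Z,R/\m_a)\big),\qquad q=0,1 .
\]
The Tor sheaves are $\OO_{Z_a}$-modules, so $b$ acts on both factors by its constant value. Hence $A(\CC,a)=\C+\m$ with $\m^2=0$.

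The group $(\mathbb Z/4)^2$ acts by scaling $t_1,t_2$. The six characters $(i,j)$ with $i,j,i+j\ne0$ do not occur in $\OS^1$. Their isotypic components in $F$ therefore lie in $\Sing_a$. The space $F$ is the orthogonal sum of the flag spaces of the vertices. The $16$ triple points form a free orbit, and $S_a$ is nonzero on the flag space of each. So $F$ contains a nondegenerate copy of the regular representation. The six characters are closed under inversion, and hence $\dim W_a\ge6$.

Put $I=\m W_a$. Then $I\subset I^\perp$ and $\m\subset\operatorname{Hom}(W_a/I^\perp,I)$. If $\dim I\ge2$, this Hom space contains nonsymmetric operators, and they commute with $\m$. If $\dim I\le1$, the algebra has dimension at most two, while its centralizer has dimension at least six.

\section{Hamiltonians of bad fibers}

\subsection{The operators of \cite{V}}
Regard $\CC$ as the fiber over $z^0$ of the family obtained by varying the constants $z_j$. Let $V$ be the flag space of a fiber with normal crossings. We recall some facts from \cite[Sections 3, 5 and 7]{V}.

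We have $F\subset V$, and $S_a$ is the restriction of the contravariant form on $V$. The Gauss--Manin operators $K_j(z)\in\End(V)$ are linear in $a$, are symmetric, and preserve the singular vectors. So do their regular parts $K^1_j(z^0)$ at $z^0$. If $\xi\in\C^J$ is tangent to the stratum of the discriminant through $z^0$, then $K_\xi=\sum_j\xi_jK_j^1(z^0)$ preserves $F$. It is called a naive Hamiltonian.

If all $a_j\neq0$ and $S_a$ is nondegenerate on $\Sing_a$, define $T_j\in\End(\Sing_a)$ by
\[
S_a(T_j\varphi,\varphi')=S_a(K_j^1(z^0)\varphi,\varphi'),\qquad\varphi,\varphi'\in\Sing_a .
\]
The contravariant form identifies $V$ with $V^*$. Under this identification the $T_j$ are the operators of \cite[Conjecture 7.3]{V}, which asserts that they commute and are symmetric. For generic $a$, \cite[Corollary 6.3, Theorem 9.13]{V} gives
\begin{equation}\label{T}
T_jv(p)=\frac{a_j}{f_j(p)}\,v(p),\qquad K_\xi v(p)=\sum_j\frac{\xi_ja_j}{f_j(p)}\,v(p).
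\end{equation}

\begin{thm}
For every $a$, the naive Hamiltonians act on $W_a$ as elements of $A(\CC,a)$.
\end{thm}

\begin{proof}
We may assume $\chi\neq0$. Put $b=\sum_j\xi_ja_j/f_j$. By \eqref{T} and density, $b\eta=K_\xi^*\eta$ on $Z^\circ$ for all $\eta\in\OS^k$. Hence $b\HH\subset\HH$ and $\hat b=K_\xi|_{\Sing_a}$.
\end{proof}

\subsection{Proof of the conjecture}
Let $A_\Phi=\OO(U)/(\partial_1\Phi_a,\dots,\partial_k\Phi_a)$.

\begin{thm}\label{conj}
Let all $a_j$ be nonzero, and let $S_a$ be nondegenerate on $\Sing_a$.
\begin{enumerate}
\item[(i)] We have $a_j/f_j\in\II_a$ and $T_j=\widehat{a_j/f_j}$. Thus the $T_j$ commute and are symmetric.
\item[(ii)] We have $\dim A_\Phi=\chi$. The $T_j$ generate $A(\CC,a)$, and this algebra is isomorphic to $A_\Phi$. The map $\oplus_p\al_p$ identifies the regular representation of $A_\Phi$ with $\Sing_a$.
\end{enumerate}
Conversely, if all $a_j\ne 0$ and $\dim A_\Phi=\chi\ne0$, then $S_a$ is nondegenerate on $\Sing_a$.
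\end{thm}

\begin{proof}
By Theorem \ref{sym}(i), the restriction $\Sing_a\to\OS_0^*$ is injective. By Nakayama's lemma, $\HH_{0,(a)}=\HH_{(a)}$. If $\chi=0$, this module is zero, so $Z_a=\varnothing$ and there is nothing to prove. Let $\chi\ne0$.

Near $a$, the spaces of singular vectors form a vector bundle with a nondegenerate form. So $T_j$ is a regular function of the weight near $a$, and its transpose is an endomorphism of $\HH_{(a)}$. By \eqref{T}, this endomorphism is multiplication by $a_j/f_j$. Lemma \ref{int} gives (i).

As $a_j\ne0$, the function $1/f_j$ is regular on $Z$ along $Z_a$. It has a pole along $D_Y$ for every finite dense edge $Y\subset H_j$. Since $Z$ is a vector bundle over $X$, it follows that $Z_a\cap D_0=\varnothing$. By \eqref{inf} we also have $Z_a\cap D_\infty=\varnothing$.

Thus $Z_a$ is a complete subscheme of the affine variety $U$. Hence $Z\to\C^J$ is finite over a neighborhood of $a$, and $\HH/\m_a\HH=A_\Phi\,dt$. So $\oplus_p\al_p$ is bijective. The functions $1/f_j$ generate $A_\Phi$ by \cite[Lemma 2.5]{V}, and \eqref{eig} gives (ii).

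For the converse, let $a'$ be generic and close to $a$. By conservation of Milnor numbers, all $\chi$ critical points of $\Phi_{a'}$ are close to critical points of $\Phi_a$. Points over generic weights are dense in $Z$, so $Z_a\subset U$. As above, $\oplus_p\al_p$ is bijective, and Theorem \ref{loc} applies.
\end{proof}

\section{Bethe ansatz for large highest weights}

\subsection{Discriminantal arrangement}
Let $\al_1,\dots,\al_r\in\h^*$ be the simple roots and $\rho$ the half-sum of the positive roots. We take the invariant form to be positive on real weights. Fix $\gamma=\sum_i k_i\al_i$ with $k_i\in\mathbb Z_{\geq0}$ and $k=\sum_i k_i>0$. Color the coordinates $t_l$ so that $c(l)=i$ for exactly $k_i$ indices $l$. Let $\Gamma=\prod_iS_{k_i}$. A superscript ``$-$'' denotes the sign component of a $\Gamma$-module.

For $\La=(\La_1,\dots,\La_N)\in(\h^*)^N$ put $\La_\infty=\sum_b\La_b-\gamma$. The \emph{full} discriminantal arrangement consists of all hyperplanes $t_l=t_{l'}$ and $t_l=x_b$. Its weight $a=a(\La)$ is given by
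\[
\Phi_a=\sum_{l<l'}(\al_{c(l)},\al_{c(l')})\log(t_l-t_{l'})-\sum_{l,b}(\al_{c(l)},\La_b)\log(t_l-x_b).
\]
In \cite{V} the hyperplanes of weight zero are omitted. In this section we keep them.

Let $M_\La$ and $V_\La$ be the tensor products of the Verma modules and of the irreducible modules, with tensor Shapovalov form $S_\La$. The space $E=M_\La[\La_\infty]\subset U(\n_-)^{\otimes N}$ and its subspace $E'=(\n_-M_\La)[\La_\infty]$ do not depend on $\La$. Let $\psi(t)\in E$ be the weight function, see \cite[Section 11.2]{V}.

\begin{thm}[\cite{SV,V2}]\label{SV}
There is a linear surjection $\Psi:F\to E$, factoring through the projection to $F^-$, such that $\Psi(v(t))=\psi(t)$. For every $\La$ it maps $\Sing_a$ to singular vectors, and
\[
S_\La(\Psi\varphi,\Psi\varphi')=c\,S_a(\varphi,\varphi'),\qquad\varphi,\varphi'\in F^-,
\]
with a nonzero constant $c$. If $p$ is a nondegenerate critical point, then $S_\La(\psi(p),\psi(p))\ne0$.
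\end{thm}

In \cite{SV} this is proved for Verma modules without Serre relations, where $\Psi|_{F^-}$ is bijective. We have passed to the quotient.

\subsection{Miura transformation}
Let $\check\g$ be the Langlands dual algebra, with Cartan subalgebra $\h^*$, positive nilpotent subalgebra $\check\n$, and exponents $d_1,\dots,d_r$. Put $d=\max d_j$. Let $\pp_{-1}+\sum_j\C\,\pp_j$ be the Kostant slice.

For an $\h^*$-valued series $h(s)$, a unique gauge transformation with values in $\exp\check\n$ brings $\partial_s+\pp_{-1}+h$ to the form $\partial_s+\pp_{-1}+\sum_j\mu_j(h)\pp_j$. Here $\mu_j$ is a differential polynomial, homogeneous of degree $d_j+1$ if $h$ and $\partial_s$ have degree one. See \cite[Section 2.1]{F1}. Put
\[
h_t(u)=-\sum_b\frac{\La_b}{u-x_b}+\sum_l\frac{\al_{c(l)}}{u-t_l},\qquad \mu_j(h_t)=\sum_{m\ge0}G_{jm}\,u^{-d_j-1-m}.
\]
The $G_{jm}$ are polynomials in $t$ and $\La$, and they are $\Gamma$-invariant. Write $w\cdot\lambda=w(\lambda+\rho)-\rho$.

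\begin{thm}\label{known}
The algebra of \cite{FFR} is generated by the coefficients of series $B_j(u)=\sum_{m\geq 0}B_{jm}u^{-d_j-1-m}$, $j=1,\dots,r$. When all $\La_b$ and $\La_\infty$ are dominant integral, these have the following properties on $\Sing V_\La[\La_\infty]$.
\begin{enumerate}
\item[(i)] \cite{FFR,F2} For a critical point $p$, we have $B_{jm}\psi(p)=G_{jm}(p)\psi(p)$.
\item[(ii)] \cite{F1,F2} Every joint eigenvalue of the $B_j(u)$ has the form $\mu_j(h)$, where
\begin{equation}\label{h}
h=-\sum_b\frac{y_b\cdot\La_b}{u-x_b}-\sum_{l=1}^e\frac{w_l\cdot0}{u-u_l},\qquad\sum_by_b\cdot\La_b+\sum_lw_l\cdot0=\La_\infty .
\end{equation}
Here $y_b$ and $w_l\ne1$ are Weyl group elements, the points $x_b,u_l$ are distinct, and all $\mu_j(h)$ are regular at the $u_l$. If all $y_b=1$ and all $w_l$ are simple reflections, then $h=h_p$ for a critical point $p$.
\item[(iii)] \cite[Theorem 3.2]{R}, \cite{L} The module $\Sing V_\La[\La_\infty]$ is cyclic, and the $B_{jm}$ are symmetric with respect to $S_\La$.
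\end{enumerate}
\end{thm}

In (ii), the eigenvalue is an oper without monodromy. One takes the Miura structure whose horizontal flag coincides with the oper flag at infinity.

Let $\epsilon=\pm1$ and $h=-\lambda/s+\sum_{m\ge1}h_ms^{\epsilon m-1}$. By homogeneity,
\begin{equation}\label{tri}
\mu_j(h)=\sum_{m\ge0}\mu_{jm}s^{\epsilon m-d_j-1},\qquad
(\mu_{jm})_{j=1}^r=L_{\epsilon m}h_m+P_{\epsilon m}(h_1,\dots,h_{m-1})\quad(m\geq1).
\end{equation}
Here $P_{\epsilon m}$ is a polynomial map, and $L_{\epsilon m}:\h^*\to\C^r$ is a linear map depending only on $\lambda$.

\begin{lem}\label{lin}
For every integer $m\ne0$, we have $\dim\ker L_m\le\#\{\al>0\mid\langle\lambda+\rho,\al^\vee\rangle=m\}$.
\end{lem}

\begin{proof}
If $L_m\eta=0$, the variation $\eta s^{m-1}$ is an infinitesimal gauge transformation:
\[
\eta s^{m-1}=[\partial_s+\pp_{-1}-\lambda/s,\,Y(s)],\qquad Y(s)\in\check\n[s^{\pm1}].
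\]
By homogeneity we may take $Y(s)=\sum_{q\ge1}Y_qs^{m-q}$, where $Y_q$ has principal degree $q$. The equation becomes
\[
\eta=[\pp_{-1},Y_1],\qquad (m-\operatorname{ad}(\lambda+\rho))Y_q+[\pp_{-1},Y_{q+1}]=0,\quad q\ge1 .
\]
The second system is triangular on $\check\n$, with diagonal entries $m-\langle\lambda+\rho,\al^\vee\rangle$.
\end{proof}

\begin{lem}\label{codim}
Let $\epsilon=1$ and $\lambda=w\cdot0$. The set of $(h_1,\dots,h_d)$ for which all $\mu_j(h)$ are regular at $s=0$ has codimension at least the length $\ell(w)$.
\end{lem}

\begin{proof}
Regularity means that $\mu_{jm}=0$ for $m\le d_j$. For a given $m\geq1$ these are $n_m=\#\{j\mid d_j\ge m\}$ equations. By Kostant's theorem, $n_m$ is the number of positive coroots of height $m$.

By Lemma \ref{lin}, $\dim\ker L_m$ is at most the number of coroots $\beta^\vee$ of height $m$ with $w\beta^\vee>0$. So for fixed $h_1,\dots,h_{m-1}$, these equations are affine in $h_m$, of rank at least the number of coroots of height $m$ with $w\beta^\vee<0$. The sum of these numbers over $m$ is $\ell(w)$.
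\end{proof}

\subsection{Completeness}
Call $\La$ \emph{good} if all $\langle\La_b,\al_i^\vee\rangle$ are integers $\geq2k$ and the vectors $\psi(p)$, with $p$ critical, span $\Sing V_\La[\La_\infty]$. The inequalities imply that $\La_\infty$ is dominant and that $M_\La\to V_\La$ is bijective in all weights $\ge\La_\infty$.

\begin{thm}\label{good}
Let $N\ge kd$, and fix any distinct $x_1,\dots,x_N$. Then good collections are Zariski dense in $(\h^*)^N$.
\end{thm}

\begin{proof}
Fix $w_1,\dots,w_e\neq1$ with $\sum_l w_l\cdot0=-\gamma$. There are finitely many choices, and $e\le k$. Consider the variety of tuples $(u_1,\dots,u_e,\La)$ such that, for $h$ as in \eqref{h} with all $y_b=1$, the functions $\mu_j(h)$ are regular at all $u_l$.

Fix $u_1,\dots,u_e$. The first $d$ Taylor coefficients of the regular parts of $h$ at these points define an affine map $(\h^*)^N\to(\h^*)^{ed}$. It is surjective by Hermite interpolation, since $N\geq ed$. By Lemma \ref{codim}, our variety has dimension at most $rN+e-\sum_l\ell(w_l)$. If some $\ell(w_l)\ge2$, it does not dominate $(\h^*)^N$.

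Similarly, for fixed $t\in U$ the critical point equations are $k$ independent affine equations on $\La$. So the pairs $(t,\La)$ with $t$ critical form a smooth variety of dimension $rN$. By generic smoothness, all critical points are nondegenerate for $\La$ outside a proper closed subset.

Take an integral $\La$ with all $\langle\La_b,\al_i^\vee\rangle\ge2k$, outside the closures of these exceptional sets. Such $\La$ are Zariski dense. We show that they are good.

Consider a joint eigenvalue, written as in \eqref{h}. If $y_b\ne1$, then $\La_b-y_b\cdot\La_b$ has height greater than $k$, which contradicts the second equation in \eqref{h}. So all $y_b=1$. By the choice of $\La$, all $w_l$ are simple reflections. Thus the eigenvalue is attained on a vector $\psi(p)$ with $p$ nondegenerate, and this vector is not isotropic.

Let $Y$ be the generalized eigenspace and $\m$ the maximal ideal of the eigenvalue. By Theorem \ref{known}(iii), $S_\La$ is nondegenerate on $Y$ and $\dim Y/\m Y=1$. Hence the eigenspace $(\m Y)^\perp\cap Y$ is the line $\C\psi(p)$. If $\m Y\ne0$, then $\m Y$ contains this line, and $\psi(p)$ is isotropic. Therefore $Y=\C\psi(p)$.
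\end{proof}

\section{Applications to the Gaudin model}

\subsection{Bethe algebra and geometric Hamiltonians}
Now let $N$ and $\La\in(\h^*)^N$ be arbitrary. Let $\CC$ be the discriminantal arrangement, with or without its hyperplanes of weight zero. We assume that $\CC$ is essential. (Otherwise $V_\La[\La_\infty]=0$ by Theorem \ref{SV}.)

The group $\Gamma$ acts on $Z^\circ$ and on $\II_a$. The \emph{symmetric part} of the algebra of geometric Hamiltonians is the image $A^-$ of $\II_a^\Gamma$ in $\End(W_a^-)$. Let $\BB$ be the Bethe algebra of $\Sing V_\La[\La_\infty]$. Consider the condition
\begin{equation}\label{nr}
2(\beta,\La_\infty+\rho)+(\beta,\beta)\ne0\quad\text{for all }\ \beta=\sum_im_i\al_i\ne0,\quad m_i\in\{0,\dots,k_i\} .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{nr}. Then $a$ is unbalanced at infinity, and the following hold.
\begin{enumerate}
\item[(i)] The weight function induces an isomorphism $W_a^-\to\Sing V_\La[\La_\infty]$. It identifies the two bilinear forms up to a nonzero constant.
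\item[(ii)] Under this isomorphism, $B_{jm}=\hat G_{jm}$ for all $j,m$.
\item[(iii)] If $\langle\La_\infty+\rho,\al^\vee\rangle\notin\{-1,\dots,-\max_ik_i\}$ for all $\al>0$, then $\BB=\{\hat P\mid P\in\C[t]^\Gamma\}$.
\item[(iv)] If all $\La_b$ and $\La_\infty$ are dominant integral, then $\BB=A^-$.
\end{enumerate}
\end{thm}

Condition \eqref{nr} and the condition in (iii) hold for every dominant integral $\La_\infty$. The coefficients of the polynomials $\prod_{c(l)=i}(u-t_l)$ generate $\C[t]^\Gamma$. Hence Theorem \ref{main} implies Theorem \ref{intro}.

\subsection{Proof of Theorem \ref{main}}
\emph{Reduction.} In the full arrangement, an edge in $H_\infty$ is given by a set of vanishing coordinates and a partition of the set $I\neq\varnothing$ of the other coordinates into blocks of equal ones. If the edge is dense, all blocks are singletons. Put $\beta=\sum_{l\in I}\al_{c(l)}$. The weight of this edge is minus the total weight of the hyperplanes not containing it, namely
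\[
\Big(\beta,\sum_b\La_b\Big)-(\beta,\gamma-\beta)-\Big(\tfrac12(\beta,\beta)-(\beta,\rho)\Big)=(\beta,\La_\infty+\rho)+\tfrac12(\beta,\beta).
\]
So \eqref{nr} implies that $a$ is unbalanced at infinity.

Adding marked points with highest weight zero changes neither $V_\La$, nor the action of $B_{jm}$ on it, nor $G_{jm}$. By Lemma \ref{zero}, adding hyperplanes of weight zero changes neither $W_a^-$ nor the operators $\hat P$. In (i) and (ii) we may therefore assume that $N\ge kd$ and that $\CC$ is the full arrangement. Let $\mathcal P\subset(\h^*)^N$ be the Zariski open set defined by \eqref{nr}. It contains all good collections.

\emph{Part} (i). Let $Y$ be $M_\La$ or $V_\La$, with $\La\in\mathcal P$. The Casimir element acts on $(Y/\n_-Y)[\lambda]$ by $\kappa(\lambda)=(\lambda,\lambda+2\rho)$. By induction on the weight, its eigenvalues on $(\n_-Y)[\La_\infty]$ and on $Y[\La_\infty+\al_i]$ are among the numbers $\kappa(\La_\infty+\beta)$, with $\beta$ as in \eqref{nr}. These differ from $\kappa(\La_\infty)$. So the generalized eigenspace of $\kappa(\La_\infty)$ in $Y[\La_\infty]$ is the space of singular vectors, and
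\begin{equation}\label{dec}
Y[\La_\infty]=\Sing Y[\La_\infty]\oplus(\n_-Y)[\La_\infty].
\end{equation}
The sum is orthogonal. In particular, $S_\La$ is nondegenerate on $\Sing V_\La[\La_\infty]$.

Let $K=(\OS_0^\perp)^-\subset F^-$. This subspace does not depend on $\La$. For a good $\La$ we have $\Psi(\Sing_a^-)=\Sing M_\La[\La_\infty]$, and $S_\La$ is nondegenerate on $E$. By Theorems \ref{sym}(i) and \ref{SV}, $\Psi(K)$ is orthogonal to $\Sing M_\La[\La_\infty]$. Hence $\Psi(K)\subset E'$, and this inclusion does not involve $\La$.

For any $\La\in\mathcal P$ we have $F^-=\Sing_a^-\oplus K$ by Theorem \ref{poly}(ii). Since $\Psi$ is onto, $\Sing_a^-$ maps onto $E/E'$. By \eqref{dec}, it maps onto $\Sing V_\La[\La_\infty]$. By Theorem \ref{SV}, the kernel of the last map is the radical. This proves (i).

\emph{Part} (ii). We claim that for all $\La\in\mathcal P$,
\begin{equation}\label{id}
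B_{jm}\Psi=\Psi\,\hat G_{jm}\quad\text{as maps }\ \Sing_a^-\to E .
\end{equation}
Identify $\Sing_a^-$ with the fixed space $(\OS_0^*)^-$. By Theorem \ref{poly}(ii), both sides are regular functions on $\mathcal P$. By Theorem \ref{good}, it suffices to consider good $\La$.

For good $\La$, the space $\Sing_a^-$ is spanned by its radical and by the projections $v^-(p)$ of the special vectors of critical points. The radical is the kernel of $\Psi$ on $\Sing_a^-$, and it is stable under $\hat G_{jm}$ by Theorem \ref{sym}. So both sides of \eqref{id} vanish on it. On $v^-(p)$ both sides equal $G_{jm}(p)\psi(p)$, by \eqref{eig} and Theorem \ref{known}(i). This proves \eqref{id}. Passing to $V_\La$ gives (ii).

\emph{Part} (iii). At infinity, $h_t=-\La_\infty/u+\sum_{m\ge1}h_mu^{-m-1}$, where
\[
h_m=\sum_i\al_i\sum_{c(l)=i}t_l^m-\sum_b\La_bx_b^m .
\]
By Lemma \ref{lin}, the maps $L_{-m}$ are invertible for $1\le m\le\max_i k_i$. By \eqref{tri} and induction, the corresponding $h_m$ are polynomials in the $G_{jm'}$. Their components generate $\C[t]^\Gamma$. So the $G_{jm}$ generate $\C[t]^\Gamma$, and (iii) follows from (ii).

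\emph{Part} (iv). By (ii), $\BB\subset A^-$. The algebra $\BB$ has a cyclic vector, so it is maximal commutative. Since $A^-$ is commutative, $\BB=A^-$. \qed

\subsection{Bethe algebra and critical points}
Let all highest weights be dominant integral, and omit the hyperplanes of weight zero. By Theorem \ref{main}, $\operatorname{Spec}\BB$ is a finite subscheme of $\C^k/\Gamma$.

\begin{cor}
The intersection of $\operatorname{Spec}\BB$ with $U/\Gamma$ is the critical scheme of the master function modulo $\Gamma$. Thus each orbit of critical points contributes to $\BB$ a direct factor isomorphic to its local algebra. All remaining factors are supported on the hyperplanes.
\end{cor}

\begin{proof}
Let $p$ be a critical point. It is isolated by Theorem \ref{poly}(i). The group $\Gamma$ acts freely on $U$, so $\C[t]^\Gamma\to A_p$ is onto. By Theorem \ref{loc} and \eqref{eig}, the projection of $\al_p(A_p)$ to the sign component is a nondegenerate $\C[t]^\Gamma$-submodule isomorphic to $A_p$. It is therefore a direct summand of $W_a^-$, the regular representation of $\BB$. Hence $A_p$ is a local factor of $\BB$. By Theorem \ref{poly}(iii), $\operatorname{Spec}\BB$ has no other points in $U/\Gamma$.
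\end{proof}

In particular, on the subspace produced by the critical points, $\BB$ restricts to the algebra of \cite[Section 10]{V}. For $\mathfrak{gl}_{r+1}$ this was known from \cite{MTV2,V}.

\begin{rem}
For highest weights that are not dominant integral, parts (i)--(iii) of Theorem \ref{main} still apply under the stated conditions on $\La_\infty$. Together with Theorem \ref{conj}, they give $\BB=A^-$ in the example with negative weights of \cite[Section 11.7.2]{V}. We do not know whether $A^-$ can be larger than $\BB$ for other highest weights, since the cyclicity theorem of \cite{R} is not available there.
\end{rem}

\end{document}
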